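# Cooling rate effects in amorphous silica: Exact results for a three-dimensional defect model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how the glass transition and the structure of a network glass depend on the cooling rate $\gamma$. We use a three-dimensional model of silica in which pairs of coordination defects are created, diffuse and recombine, and in which the network rearranges only where a defect is present. The results are exact for $\gamma\to0$ and hold for arbitrarily large systems. Let $\Delta$ be the enthalpy of a defect, $W$ its migration barrier, $E=\Delta+W$ and $\Lambda=\ln(\gamma_0/\gamma)$. For $\Delta\le3W$, the case appropriate to silica, we prove that $E/T_g=\Lambda-2\ln\Lambda+\mathrm{const}+o(1)$ and that the concentration of frozen defects is proportional to $(\gamma\Lambda^2)^{\Delta/E}$. We obtain all constants and the distribution of local fictive temperatures. One decade in $\gamma$ changes the defect concentration by a fixed factor, the peak heights of microscopic distributions by a relative amount of order $1/\Lambda$, and the density by one of order $1/\Lambda^2$. For $\Delta>3W$ the rate equation behind these laws fails. The defect concentration is then proportional to $\gamma^{3/4}$, with an explicit amplitude that depends on the temperature at which the quench began.

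## I. Introduction

A glass keeps a record of how it was made, and for silica this record has been studied in great detail. Vollmayr, Kob and Binder [1] cooled the BKS model of silica at rates spanning 2.4 decades. They found that the glass transition temperature $T_g$ is compatible with a logarithmic dependence on the cooling rate $\gamma$. They also found that microscopic quantities respond to $\gamma$ much more strongly than macroscopic ones.

The asymptotic laws could not be extracted from these data. A Vogel-Fulcher fit gave the implausibly high limit $T_g\to2525$ K, and a logarithm and a power law described the enthalpy of the glass equally well. Later simulations reached $5\cdot10^9$ K/s [2], which is still far from the laboratory. Extrapolation therefore has to rely on theory.

Most theories of cooling postulate an equation for a fictive temperature or use an approximate closure [3]. Exact asymptotic results are known for independent two-level systems, where both logarithmic laws and the variable $\gamma\ln^2\gamma$ appear [4], and for one-dimensional, hierarchical and mean-field models [5]. Cooling has also been studied in facilitated lattice models, largely by simulation and scaling arguments [6,7]. We know of no exact cooling law, including its amplitudes, for an interacting three-dimensional glass model of unbounded size.

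Simulations suggest what such a model of silica should contain. At low temperatures the dominant coordination defects are fivefold silicon and threefold oxygen atoms. Their concentrations obey Arrhenius laws with nearly equal activation energies [8], as expected if they are created in pairs. Structural rearrangements are strongly correlated with the creation and annihilation of defects [9]. That mobile defects relax a glass former is an old idea of Glarum, which Mott applied to silica [10].

The present work has two aims. The first is to replace the fits of Ref. [1] by exact laws in a model built from these ingredients, and thereby to make the contrast between microscopic and macroscopic quantities quantitative. The second is to determine when a rate equation for the defects is correct. The freeze-out solution of such an equation is familiar, for example from cosmology [11]. Its validity is not obvious, because two annihilating species segregate in three dimensions and, without a source, decay as $t^{-3/4}$ instead of $t^{-1}$ [12]. Our theorem concerns a coarse-grained model, and we do not derive this model from the BKS potential.

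Section II defines the model and proves four lemmas. Section III states the theorem and treats in turn the glass transition, the properties of the glass and the regime in which the rate equation fails. Section IV summarizes the results and their limitations.

## II. Model and Details of the Calculation

We divide the sample into cells $x$, which form a periodic cubic lattice of side $L$. Cell $x$ contains $A_x$ fivefold silicon atoms and $B_x$ threefold oxygen atoms. A further variable $\phi_x$ describes its bond angles, rings and volume. With $k_B=1$ the configurational enthalpy is

$$H=\sum_x\big[\Delta(A_x+B_x)+h(\phi_x)\big].$$

In equilibrium all these variables are independent. The numbers $A_x$ and $B_x$ are Poisson distributed with mean $\rho(T)=\rho_0e^{-\Delta/T}$, and $\phi_x$ has the Boltzmann distribution $\pi_T$. We write $\bar O(T)$ for the average of $O(\phi)$ under $\pi_T$. We assume that $\bar h$ is continuously differentiable down to $T=0$ with $\bar h'(0)>0$, as is the case for a harmonic strain energy.

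There are four moves, whose rates are given in units of $D(T)=D_0e^{-W/T}$:

1. Each defect jumps with rate 1 to a randomly chosen neighboring cell.
2. Each $A$-$B$ pair in the same cell recombines with rate $k$.
3. In each cell an $A$-$B$ pair is created with rate $k\rho(T)^2$.
4. The variable $\phi_x$ is redrawn from $\pi_T$ with rate $w(A_x+B_x)$.

These rates obey detailed balance. As in Ref. [1], the system starts in equilibrium at a fixed temperature $T_i$ and is cooled linearly to $T=0$ with rate $\gamma$.

From now on we measure time in units of $1/D(T)$. The time that remains at temperature $T$ is then

$$r(T)=\frac1\gamma\int_0^TD(T')\,dT'=\frac{D_0T^2}{\gamma W}e^{-W/T}\,[1+O(T)].$$

It decreases from $r_i=r(T_i)\propto1/\gamma$ to zero, and we regard $\rho$ as a function of $r$. An integration by parts shows that $d\ln r/dT\ge W/T^2$, with asymptotic equality for $T\to0$. Hence, for some $b_0>0$,

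$$b_0\le\frac{d\ln\rho}{d\ln r}\le b\equiv\frac\Delta W ,\tag{1}$$

and the derivative tends to $b$ for $T\to0$. For $r>r_i$ we continue the process backwards as a stationary one, which preserves the upper bound.

We consider all sizes $L\ge r_i$. Constants $C,c>0$ do not depend on $\gamma$ or $L$, and $\simeq$ means that the ratio of the two sides tends to 1 as $\gamma\to0$.

Let $\nabla^2$, $P_t$ and $p_t(x)$ be the generator, semigroup and kernel of the walk in move 1. All times that occur are $O(r_i)$, and thus much smaller than $L^2$. Therefore $p_t(x)\le C(1+t)^{-3/2}$, and the local limit theorem holds as on the infinite lattice, with $p_t(0)$ asymptotic to $(3/2\pi t)^{3/2}$. Using the Green function $G=\int_0^\infty p_t(0)dt=1.516\ldots$ of the infinite lattice, we define

$$\kappa=\frac{k}{1+kG/2},\qquad\theta=\frac{2w}{\kappa(1+wG)},\qquad\Lambda=\ln\frac{\gamma_0}\gamma,\qquad\gamma_0=\frac{\kappa\rho_0D_0E^2}W .$$

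The glass transition will occur where $X=\kappa\rho r$ is of order one. Let $r_*,\rho_*,T_*$ be the values at $X=1$. The formulas above give

$$\frac E{T_*}=\Lambda-2\ln\Lambda+o(1),\qquad\rho_*\simeq\rho_0\Big(\frac{\Lambda^2\gamma}{\gamma_0}\Big)^{\Delta/E},\qquad\frac{\rho(ur_*)}{\rho_*}\to u^b .\tag{2}$$

The defects evolve independently of the $\phi_x$. By a *defect gas* we mean the process given by moves 1 to 3 with an arbitrary creation rate $\epsilon(t)$, which we call its source. Unless stated otherwise, its distribution is translation invariant and $\langle A_x\rangle=\langle B_x\rangle=n$. To construct it, we give every defect an independent random walk, continued after its death, and every $A$-$B$ pair an independent Poisson clock of rate $k$. A pair recombines if its clock rings while both partners are alive and in the same cell.

The charge $Q_x=A_x-B_x$ is unaffected by the reactions. We write $Q(\psi)=\sum_x\psi(x)Q_x$, and similarly for $A$ and $B$. For $s>0$ let $\ell=\lceil\sqrt s\,\rceil$, and let $\psi_s$ equal $\ell^{-3}$ on a cube of side $\ell$ and vanish elsewhere. The quantity $\sigma_s=\langle|Q(\psi_s)|\rangle$ measures the segregation of the two species.

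Our first tool is a form of the tracer construction of Refs. [12,13] in which the tracers obey the original dynamics exactly.

**Lemma 1.** *Two defect gases with sources $\epsilon$ and $\epsilon'$ can be coupled so that their difference is carried by tracers, which form a defect gas with source $|\epsilon-\epsilon'|$ and charge $Q-Q'$. If $d$ is the concentration of this gas, then $\langle|A_x-A'_x|+|B_x-B'_x|\rangle\le2d$.*

*Proof.* We use common particles $A,B$, which belong to both gases, and tracers $A^j,B^j$, which belong only to gas $j=1,2$. Initially all particles may be declared tracers. Common pairs are created with rate $\min(\epsilon,\epsilon')$, and the excess of the larger source creates pairs $A^jB^j$. All particles jump independently. Within a cell each of the following reactions has rate $k$ per pair:

$$A+B\to\emptyset,\qquad A^j+B\to B^{3-j},\qquad B^j+A\to A^{3-j},$$
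$$A^j+B^j\to\emptyset,\qquad A^1+A^2\to A,\qquad B^1+B^2\to B .$$

Seen from either gas, these rules are moves 1 to 3. Call $A^1,B^2$ positive and $B^1,A^2$ negative. The first line changes neither the position nor the sign of a tracer. The second line removes every pair of opposite tracers in a cell with rate $k$. ∎

In particular, a single added defect gives a single tracer, which performs a free random walk.

**Lemma 2.** *There is a constant $c_0\in(0,1)$, depending only on $k$, such that*

$$n(t+s)\le(1-c_0)\,n(t)+c_0\Big[\frac{\sigma_s(t)}2+\frac1s\Big]+\int_t^{t+s}\epsilon .\tag{3}$$

*Consequently, if $\sigma_s\le\hat\sigma$ and $\epsilon\le\hat\epsilon$ during $J$ steps of length $s$, then*

$$n(t+Js)\le(1-c_0)^Jn(t)+\frac{\hat\sigma}2+\frac1s+\frac{s\hat\epsilon}{c_0}.\tag{4}$$

*Proof.* Condition on the state at time $t$ and consider a cube of side $\ell$. Let $N$ be the smaller of its numbers of $A$ and $B$ defects, and select $N$ of each kind. Call a selected pair *linked* if its clock rings during $[t+s/2,t+s]$ while the two paths are in the same cell, whether or not the defects are still alive. Put $q=s/\ell^3$.

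The expected number of such rings is $k\int_{s/2}^sp_{2v}(x-y)dv\ge cq$, where $x,y$ are the starting cells. Given that one ring occurs, the expected number is at most $1+k\int_0^sp_{2v}(0)dv\le C$. A pair is therefore linked with probability at least $c_1q$. Given one of the two paths, it is linked with probability at most $C_1q$, because $p_v\le C\ell^{-3}$ for $v\ge s/2$. We may take $C_1\ge1$.

At least one end of every link is dead at time $t+s$. Give the link $(i,j)$ the weight $1/(z_i+z_j)$, where $z_i$ is the number of links of $i$. The links of one defect have total weight at most 1, so the number of deaths is at least the sum of all weights. Given that $(i,j)$ is a link, the mean of $z_i+z_j$ is at most $2+2C_1Nq$. By Jensen's inequality the expected number of deaths is at least

$$\frac{c_1qN^2}{2+2C_1Nq}\ge c\,\max\Big(N-\frac1q,\,0\Big).$$

Now $\langle N\rangle=\ell^3(n-\sigma_s/2)$, and the lattice contains at least $(L/2\ell)^3$ disjoint cubes. Summing over them gives Eq. (3), and iteration gives Eq. (4). ∎

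**Lemma 3.** *With $F(v)=\|P_v\psi\|^2$, where $\|\psi\|^2=\sum_x\psi(x)^2$, we have*

$$\langle Q_t(\psi)^2\rangle=\langle Q_0(P_t\psi)^2\rangle-2\int_0^tn(t-v)F'(v)\,dv .\tag{5}$$

*Proof.* Only jumps change $Q$, and both species jump at the same rate. Hence $Q_{t'}(\chi)$ with $\chi=P_{t-t'}\psi$ is a martingale in $t'$. Its predictable quadratic variation grows at the rate

$$\sum_x(A_x+B_x)\,\omega_x,\qquad\omega_x=\frac16\sum_{y\sim x}[\chi(y)-\chi(x)]^2 ,\tag{6}$$

and $\sum_x\omega_x=-F'(t-t')$. ∎

**Lemma 4.** *If the gas is empty at time zero, the variances of $A_t(\psi)$ and $B_t(\psi)$ are at most $8\|\psi\|^2\int_0^t\epsilon$.*

*Proof.* The number $M$ of creation events is Poisson distributed with mean $L^3\int_0^t\epsilon$. Given $M$, the events are independent and identically distributed.

Keep all paths and clocks fixed and delete one defect. At every later time the two sets of living defects differ by one element, since a recombination of the extra defect passes the difference on to its partner. Deleting the $j$th event thus changes the living set by at most two elements. If $Y=A_t(\psi)$ and $Y_j$ is its value after this deletion, translation invariance gives $\langle(Y-Y_j)^2|M\rangle\le4\|\psi\|^2/L^3$.

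Group the $j$th event and its two paths with the clocks that connect it to the events $1,\dots,j$. These groups are independent, and $Y_j$ does not depend on the $j$th one. The Efron-Stein inequality [14] states that then $\mathrm{Var}(Y|M)\le\sum_j\langle(Y-Y_j)^2|M\rangle$, which is at most $4M\|\psi\|^2/L^3$. Moreover $\langle Y|M\rangle$ changes by at most $2\|\psi\|L^{-3/2}$ when $M$ increases by one. Its variance is therefore at most $4\|\psi\|^2L^{-3}\,\mathrm{Var}\,M$. The two contributions add up to the stated bound, and the same argument applies to $B$. ∎

## III. Results

Let $n_f$ and $H_f$ be the defect concentration and the enthalpy per cell at the end of the quench. Following Tool [3], we define $T_g$ as the temperature at which the equilibrium enthalpy per cell equals $H_f$.

Let $\Theta$ be the temperature at which a given cell was last rearranged, with $\Theta=T_i$ if this never happened. It is a local fictive temperature in the spirit of Ref. [7]. Given $\Theta$, the final value of $\phi$ has the distribution $\pi_\Theta$. For every observable we therefore have exactly

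$$O_f=\langle\bar O(\Theta)\rangle .\tag{7}$$

We put $\xi=W(1/T_*-1/\Theta)$ and $\mu=W/2E$. With the modified Bessel function $K_\mu$ we define

$$f(u)=\frac{2\mu^\mu}{\Gamma(\mu)}\,\sqrt u\;K_\mu\big(2\mu\,u^{1/(2\mu)}\big).$$

This is the decaying solution of $f''=u^{2b}f$ with $f(0)=1$.

**Theorem.** *Let $\gamma\to0$ with all other parameters fixed. The following statements hold uniformly in $L\ge r_i$.*

*(a) If $\Delta\le3W$, then*

$$n_f\simeq\rho_0\,\mu^{2\mu}\,\frac{\Gamma(1-\mu)}{\Gamma(1+\mu)}\Big(\frac{\Lambda^2\gamma}{\gamma_0}\Big)^{\Delta/E},\tag{8}$$

$$\mathrm{Prob}(\xi>z)\to f(e^z)^\theta ,\tag{9}$$

$$\frac E{T_g}=\Lambda-2\ln\Lambda-\frac EW\,\bar\xi+o(1),\tag{10}$$

*where $\bar\xi=-\int_0^\infty\ln u\;d[f(u)^\theta]$ is the mean of the limit distribution (9).*

*(b) If $\Delta>3W$, then*

$$n_f\simeq\sqrt{\frac V{2\pi}},\qquad V=2\Big(\frac{3\gamma}{4\pi}\Big)^{3/2}\int_0^{T_i}\Big[\int_0^TD(T')dT'\Big]^{-3/2}\frac{d\rho}{dT}\,dT .\tag{11}$$

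In subsection A we follow the system through the quench and prove part (a). In subsection B we deduce the properties of the glass. Part (b) is proved in subsection C.

### A. Cooling rate dependence of the glass transition

*Bounds on the concentration and the segregation.* The first two steps hold for all $\Delta$ and $W$. Let $m(r)=\rho(r)+\gamma^{3/4}$, and let $M$ now denote the supremum of $n(r)/m(r)$ over $r\ge r_*$. It is finite for each $\gamma$, and we show that it is bounded.

Insert $n\le Mm$ in Eq. (5), use the Poisson initial state and integrate by parts. This gives

$$\sigma_s(r)^2\le2M\Big[m(r)\ell^{-3}+\int_r^{r_i}F(r'-r)\,d\rho(r')\Big],\tag{12}$$

where $F(v)\le\min(\ell^{-3},Cv^{-3/2})$ and the integral is absent for $r\ge r_i$. By Eq. (1) the range $r'\le2r$ contributes at most $C\rho(r)\ell^{-3}$. The rest is at most $C\int_r^{r_i}r'^{-3/2}d\rho$.

For $b>3/2$ the last integral is $O(\gamma^{3/2})$, because the integral in Eq. (11) converges. For $b\le3/2$ it is at most $C\Lambda\rho(r)r^{-3/2}$, by Eq. (1). In both cases

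$$\sigma_s(r)^2\le CM\Big[m(r)\ell^{-3}+\Lambda r_*^{-1/2}\,\frac{\rho(r)^2}X+\gamma^{3/2}\Big],\tag{13}$$

and $\Lambda r_*^{-1/2}\to0$ by Eq. (2).

Now take $s=\eta/\rho(r)$. Since $X\ge1$, we have $s\le\eta\kappa r$. We can therefore fix $\eta$ so small that $(1-c_0)m(r+s)\le(1-c_0/2)m(r)$. As $\rho$ is bounded, $\ell^{-3}\le s^{-3/2}\le C\rho(r)$, and Eq. (13) gives $\sigma_s(r+s)\le C\sqrt M\,m(r)$. Equation (3) for the step from $r+s$ to $r$ then yields

$$n(r)\le\big[(1-c_0/2)M+C\sqrt M+C\big]\,m(r).$$

Taking the supremum shows that $M\le C$. For $r\le r_*$ we also obtain

$$n(r)\le n(r_*)+k\rho_*^2r_*\le C(\rho_*+\gamma^{3/4}).\tag{14}$$

*The liquid above the transition.* Fix $r\in[r_*,r_i]$, write $\rho=\rho(r)$, and put $s=X^{1/4}/\rho$ and $J=\lceil X^{1/4}\rceil$. At $r+Js$ we start an independent stationary gas with source $k\rho^2$ and couple it to the cooled gas by Lemma 1.

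The tracers start with a concentration of at most $Cm(r)$. Since $Js\le2\kappa rX^{-1/2}$, their source is at most $C\rho^2X^{-1/2}$. Their segregation is at most the sum of that of the two gases. The stationary gas contributes at most $(2\rho\ell^{-3})^{1/2}$, and $\ell^{-3}\le C\rho X^{-3/8}$. By Eq. (13) the sum is at most $C(\rho X^{-3/16}+\gamma^{3/4})$. Equation (4), applied to the tracers, now gives

$$d(r)\le C\big(\rho X^{-3/16}+\gamma^{3/4}\big).\tag{15}$$

The defects are thus close to equilibrium as long as $X\gg1$ and $\rho\gg\gamma^{3/4}$.

*The transition region.* For the rest of this subsection let $\Delta\le3W$. By Eq. (2) this is precisely the condition for $\gamma^{3/4}=o(\rho_*)$.

Fix $K\ge2$. We first study an auxiliary gas which is empty for $r\ge Kr_*$ and afterwards has the true source $\epsilon=k\rho^2$. Its time is $t=Kr_*-r$, and the error terms may depend on $K$.

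Its living defects are a subset of those that would be present without recombination. The latter are independent, except for partners created together. Such partners add at most $\int\epsilon(t')p_{2(t-t')}(0)dt'=O(\rho_*^2)$ to a pair density. Hence the densities of single defects, pairs and triples of distinct defects are $O(\rho_*)$, $O(\rho_*^2)$ and $O(\rho_*^3)$, uniformly in their positions.

With $g(x)=\langle A_0B_x\rangle$ the equations of motion therefore read

$$\dot n=\epsilon-kg(0)=O(\rho_*^2),\qquad\dot g(x)=2\nabla^2g(x)+\delta_{x,0}\,\dot n+O(\rho_*^3).$$

The last term consists of $2\epsilon n$ and of recombinations with a third defect. We now use the device of van den Berg and Kesten [15] and solve the second equation over an intermediate time, here $s=\rho_*^{-4/5}$:

$$g(0,t)=\langle A(p_s)B(p_s)\rangle_{t-s}+\int_0^sp_{2v}(0)\,\dot n(t-v)\,dv+O(s\rho_*^3).$$

By Lemma 4 the first term is $n(t-s)^2+O(\rho_*s^{-3/2})$, which equals $n(t)^2+O(\rho_*^{11/5})$. Insert this in the equation for $\dot n$ and integrate over $t$. Since $n(t-v)=n(t)+O(\rho_*^{6/5})$ and $\int_0^sp_{2v}(0)dv\to G/2$, we find

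$$(1+kG/2)\,n(t)=k\int_0^t(\rho^2-n^2)\,dt'+o(\rho_*).$$

By Eq. (2) and Gronwall's inequality, $n/\rho_*$ converges uniformly in $u=r/r_*\in[0,K]$ to the solution $y_K\ge0$ of

$$\frac{dy}{du}=y^2-u^{2b}\tag{16}$$

with $y_K(K)=0$.

The rearrangements are treated in the same way. Fix $u<K/2$ and let $t_1$ be the time at which $r=ur_*$. Put $Z=\exp[-w\int_{t_1}^t(A_0+B_0)dt']$ for $t>t_1$, and $Z=1$ before. Then $S=\langle Z\rangle$ is the probability that cell 0 has not been rearranged since $t_1$. With $\tilde g(x)=\langle Z(A_x+B_x)\rangle$ we have $\dot S=-w\tilde g(0)=O(\rho_*)$ for $t>t_1$, and at all times

$$\dot{\tilde g}(x)=\nabla^2\tilde g(x)+\delta_{x,0}\,\dot S+O(\rho_*^2).$$

Since $0\le Z\le1$, Lemma 4 bounds the covariance of $Z$ and $A(p_s)+B(p_s)$ by $O(\rho_*^{11/10})$. Solving over the time $s$ thus gives

$$\tilde g(0,t)=2nS+\int_0^sp_v(0)\,\dot S(t-v)\,dv+O(\rho_*^{11/10}).$$

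Integration leads to $(1+wG)[S(t)-1]=-2w\int_{t_1}^tnS\,dt'+o(1)$. Hence the final value of $S$ converges to $\exp(-\theta\int_0^uy_K)$.

We now return to the true gas and couple it to the auxiliary one at $r=Kr_*$. The tracers have no source. Their initial concentration is at most $CK^b\rho_*$, with $C$ independent of $K$. Apply Eq. (4) with $J=\lfloor\sqrt K\rfloor$ and $s=\sqrt K\,r_*/2$. During these steps $\sigma_s=o(\rho_*)$, by Eq. (13) for the true gas and by Eq. (5) for the auxiliary one. For all $r\le Kr_*/2$ we obtain

$$d(r)\le C\big[K^b(1-c_0)^J+K^{-1/2}\big]\rho_*+o(\rho_*).$$

The two concentrations differ by at most $2d$, and the two values of $S$ by at most $2w\int_0^{ur_*}d(r)\,dr$. The differences in $n/\rho_*$ and in $S$ therefore vanish if we let first $\gamma\to0$ and then $K\to\infty$.

The function $y=-f'/f$ solves Eq. (16), and $(y-y_K)'=(y+y_K)(y-y_K)$. Therefore $0\le y(u)-y_K(u)\le-f'(K)/f(u)$, which tends to zero as $K\to\infty$. Let $\Phi(r)$ be the probability that a cell of the true system is not rearranged during the last $r$ units of time. We have shown that

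$$n(ur_*)\simeq\rho_*\,y(u),\qquad\Phi(ur_*)\to f(u)^\theta .\tag{17}$$

The expansion of $K_\mu$ for small arguments gives $y(0)=\mu^{2\mu}\Gamma(1-\mu)/\Gamma(1+\mu)$, which proves Eq. (8). Equation (9) follows because $\mathrm{Prob}(\Theta>T)=\Phi(r(T))$, and because $r(T)/r_*\to e^z$ when $W(1/T_*-1/T)=z$.

*The glass transition temperature.* To calculate averages we need the tails of $\xi$. For $r\le r_*$, Eq. (14) gives $1-\Phi(r)\le2w\int_0^rn\le Cr/r_*$.

For $r_*\le r\le r_i$, Eq. (1) gives $\rho_*/\rho\le X^{-b_0/(1+b_0)}$. Equation (15) thus implies $d(r)\le C\rho X^{-2\delta}$ for some $\delta\in(0,1/4)$. Continue the coupling with the stationary gas for a further time $\tau=X^\delta/(\kappa\rho)\le r$. This adds at most $C\rho^2\tau^2/r=C\rho X^{2\delta-1}$ to $d$, so the bound on $d$ persists.

Let $Y$ and $Y'$ be the integrals of $A_0+B_0$ over this time in the cooled and the stationary gas. Then $\langle|Y-Y'|\rangle\le CX^{-\delta}$ and $\langle Y'\rangle=2X^\delta/\kappa$.

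In a Poisson state the covariance of $A_0$ with any later observable is $\rho$ times the mean effect of adding one $A$ to cell 0, and likewise for $B_0$. The added defect produces one free tracer, so the autocovariance of $A_0+B_0$ at lag $v$ is at most $2\rho p_v(0)$. Hence $\mathrm{Var}\,Y'\le C\rho\tau=CX^\delta/\kappa$. Chebyshev's inequality now gives

$$\Phi(r)\le w\langle|Y-Y'|\rangle+\langle e^{-wY'}\rangle\le CX^{-\delta}\le C(r/r_*)^{-\delta}.$$

Because $d\ln r/dT\ge W/T^2$, the two bounds on $\Phi$ imply $\mathrm{Prob}(|\xi|>z)\le Ce^{-\delta z}$, uniformly in $\gamma$.

We can now expand $\Theta=T_*/(1-\xi T_*/W)$ in the region $|\xi|\le\sqrt\Lambda$. The complement contributes less than any power of $1/\Lambda$ to the averages below, since $T_*/(1+|\xi|)\le\Theta\le T_i$. For every real $\alpha$, and for every $\bar O$ that is continuously differentiable on $[0,T_i]$, we get

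$$\langle\Theta^\alpha\rangle=T_*^\alpha\Big[1+\frac{\alpha\bar\xi T_*}W+o(T_*)\Big],\qquad\langle\bar O(\Theta)\rangle=\bar O(T_*)+\bar O'(0)\,\frac{\bar\xi T_*^2}W+o(T_*^2).\tag{18}$$

Apply the second formula to $H_f=\langle\bar h(\Theta)\rangle+2\Delta n_f$. The defect terms in $H_f$ and in the equilibrium enthalpy near $T_*$ are exponentially small in $\Lambda$. Hence $T_g=T_*+\bar\xi T_*^2/W+o(T_*^2)$. Together with Eq. (2) this proves Eq. (10) and completes part (a).

The model thus confirms the logarithmic law proposed in Ref. [1], but with a Vogel temperature of zero. The term $-2\ln\Lambda$ appears because the relevant time is not $T_g/\gamma$. It is the time needed to cross the transition region, whose width is of order $T_g^2/W$.

### B. Cooling rate dependence of the properties of the glass

We keep $\Delta\le3W$ and begin with macroscopic quantities. By Eqs. (7) and (18), every observable with a continuously differentiable equilibrium curve obeys

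$$O_f=\bar O(T_g)+o(T_g^2).\tag{19}$$

For the enthalpy this gives

$$H_f-\bar h(0)\simeq\bar h'(0)\,\frac E\Lambda .$$

Of the two forms compared in Ref. [1], the logarithmic one is therefore correct in this model, with exponent $-1$. The power law is present as well, as the subleading contribution $2\Delta n_f$ of the defects. Equation (19) also applies to the volume of a cell. If $\bar O'(0)<0$ for the volume, slower cooling gives a less dense glass, which is the trend found in Ref. [1].

Next we consider the distribution of a microscopic coordinate, such as a bond angle with a harmonic energy. In equilibrium it is a Gaussian whose height is proportional to $T^{-1/2}$. In the glass it is a mixture of such Gaussians with a common center. Its height is proportional to $\langle\Theta^{-1/2}\rangle=T_g^{-1/2}[1+o(T_g)]$, by Eq. (18).

According to Eq. (10), dividing $\gamma$ by ten increases $E/T_g$ by $\ln10+o(1)$. The resulting relative changes are given in Table I. They are of three different orders in $\Lambda$. This is the precise form, within the model, of the observation that microscopic quantities are the more sensitive ones.

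**Table I.** Leading relative change when the cooling rate is divided by ten. In the last line $\bar O(0)$ and $\bar O'(0)$ are assumed to be nonzero.

| Quantity | Relative change |
|---|---|
| Concentration of coordination defects | $10^{-\Delta/E}-1$ |
| Peak height for a harmonic coordinate | $\ln10/(2\Lambda)$ |
| Macroscopic average, such as volume or enthalpy | $-[\bar O'(0)/\bar O(0)]\,E\ln10/\Lambda^2$ |

Reference [1] also asked how the fictive temperature depends on the property considered. By Eq. (19), all observables with $\bar O'(0)\ne0$ share the value $T_g$ up to $o(T_g^2)$. The defects have a different one. Defining $T_n$ by $\rho(T_n)=n_f$, we find from Eq. (17)

$$T_n-T_g=\frac{T_g^2}\Delta\,\big[\ln y(0)-b\,\bar\xi+o(1)\big].$$

Finally we compare orders of magnitude, using only equilibrium data for BKS silica. Horbach and Kob [8] report activation energies of 17130 K and 17730 K for the two defects, and 5.19 eV, or about $6.0\cdot10^4$ K, for the viscosity. In the model the mean rearrangement rate is proportional to $\rho D\propto e^{-E/T}$, so we identify the last energy with $E$. Then $\Delta/E\approx0.29$, and silica lies well inside regime (a).

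At $T_g\approx3000$ K we have $E/T_g\approx20$, which we use for $\Lambda$ at leading order. Over the factor 256 in $\gamma$ covered in Ref. [1], our formulas then give a fivefold drop of the defect concentration and a 14% increase of peak heights. The shift of $T_g$ is about 350 K per decade. The simulation found a drop by more than a factor of ten, an increase of about 20% for the first Si-Si peak, and about 230 K per decade. These rates are not asymptotically small, so the comparison is an illustration and not a test.

### C. Memory of the liquid at high temperatures

Now let $\Delta>3W$. Then $\rho_*$ is smaller than $\gamma^{3/4}$ by a power of $\gamma$, and $V=2\int_0^{r_i}(3/4\pi r)^{3/2}d\rho$ is of order $\gamma^{3/2}$. We choose $s=\Lambda\gamma^{-3/4}$ and $J=\lceil\Lambda\rceil$, so that $Js=o(r_*)$. We claim that

$$\sigma_s(r)\simeq\sqrt{2V/\pi}\qquad\text{uniformly for }0\le r\le Js .\tag{20}$$

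To prove this, write $Q(\psi_s)$ at $r$ as the final value of the martingale of Lemma 3. Cut the martingale at $r_1=r(T_1)$, where $T_1>0$ is fixed. We have $n(r')\le Cm(\max(r',r_*))$, so the argument leading to Eq. (12) bounds the variance of the later part by

$$C\Big[\gamma^{3/4}\ell^{-3}+\int_0^{r_1}r'^{-3/2}d\rho\Big].$$

This is an arbitrarily small fraction of $V$ if $T_1$ and $\gamma$ are small.

For $r'\ge r_1$ the test function $\chi=P_{r'-r}\psi_s$ satisfies $\max\chi\le C\gamma^{3/2}=o(\sqrt V)$. The local limit theorem gives $F=\|\chi\|^2\simeq(3/4\pi r')^{3/2}$. The jumps of the martingale are therefore negligible on the scale $\sqrt V$, and its initial value is a sum of independent small terms.

It remains to control the quadratic variation (6). By Eq. (15) we may replace the $A_x+B_x$ by independent Poisson variables of mean $2\rho(r')$. The resulting mean absolute error is $o(1)\int|F'|\,dr'=o(V)$. The weighted sum of these Poisson variables has a standard deviation of at most $C\gamma^{3/2}|F'|^{1/2}$. By the Cauchy-Schwarz inequality its time integral is $O(\gamma^{7/4})=o(V)$.

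The earlier part thus has negligible jumps and an asymptotically deterministic quadratic variation. By the martingale central limit theorem [16] it is asymptotically Gaussian. Its variance is

$$2\rho(r_i)F\big|_{r'=r_i}-2\int_{r_1}^{r_i}\rho F'\,dr'=2\rho(r_1)F\big|_{r'=r_1}+2\int_{r_1}^{r_i}F\,d\rho .$$

Divided by $V$, this tends to 1 if we let first $\gamma\to0$ and then $T_1\to0$. Since the second moment of $Q(\psi_s)/\sqrt V$ is bounded, its first absolute moment converges as well. This proves Eq. (20).

From $|Q_x|\le A_x+B_x$ we have $n_f\ge\sigma_s(0)/2$. For the opposite bound we apply Eq. (4) to the last $J$ steps and use Eq. (14):

$$n_f\le C(1-c_0)^J\gamma^{3/4}+[1+o(1)]\sqrt{\frac V{2\pi}}+\frac{\gamma^{3/4}}\Lambda+Cs\rho_*^2 .$$

Since $s\rho_*^2\le\rho_*/\kappa$, all terms except the second are $o(\gamma^{3/4})$. This proves part (b).

The exponent $3/4$ is that of segregated two-species annihilation [12]. Charge fluctuations with wavelengths of order $\gamma^{-1/2}$ are generated in the hot liquid and have no time to decay. They protect more defects than the rate equation (16) would leave. The amplitude in Eq. (11) increases strictly with $T_i$. However slow the quench, the defect concentration therefore remembers its starting temperature, whereas Eqs. (8) to (10) do not contain $T_i$.

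## IV. Summary and Conclusions

We have derived the slow cooling asymptotics of an interacting three-dimensional model of a strong glass former, uniformly in the system size. For parameters like those of silica we obtained the glass transition temperature to three terms, the frozen defect concentration with its amplitude, and the full distribution of local fictive temperatures.

Within the model these results answer the questions about asymptotic laws left open in Ref. [1]. The temperature $T_g$ vanishes logarithmically. The enthalpy of the glass approaches its limit as $1/\ln(1/\gamma)$, while the defects follow a power law with a logarithmic correction. Defects, peak heights and macroscopic averages have sensitivities of order $1$, $1/\Lambda$ and $1/\Lambda^2$.

We have also located the limit of the rate equation. With the renormalized rate $\kappa$, it gives the exact leading defect concentration if and only if $\Delta\le3W$. Beyond this threshold the glass is controlled by fluctuations inherited from high temperatures.

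The model leaves out several features of real silica. It contains no vibrations, no crystallization, no Coulomb forces between defects and no elastic coupling between cells. The two species have the same mobility, which is essential for Lemmas 1 and 3, and all kinetic coefficients share one barrier. We expect Coulomb forces to suppress the charge fluctuations of subsection C, and unequal mobilities to change the constants of regime (a). We have proved neither statement, and we have determined $T_g$ only for $\Delta\le3W$. Whether the same laws hold for the BKS potential can be tested, since the exponent in Eq. (8) and the leading term of Eq. (10) are fixed by equilibrium activation energies alone.
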